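# A sharp threshold for uniqueness of sign-changing solutions of heat equations with a Heaviside or sublinear source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=u_{xx}+\lambda_+u_+^p-\lambda_-u_-^p+g(t,u)$, where $0\le p<1$, $\lambda_\pm>0$ and $g$ is Lipschitz in $u$. The case $p=0$ is a Heaviside source. We prove that all initial data with simple zeros have a unique global solution if and only if $\Lambda_p^{-1}\le\lambda_+/\lambda_-\le\Lambda_p$. The constant $\Lambda_p\in(1,\infty)$ does not depend on $g$, and $\Lambda_0\approx2.13$ is explicit. Inside this range, a solution can branch after its initial time only from the zero state. Outside it, a collision of simple zeros can destroy uniqueness.

## 1. The problem and the results

Fix $0\le p<1$ and $\lambda_\pm>0$, and put $\beta=1/(1-p)$. Let
$$f(z)=\lambda_+z^p\quad(z>0),\qquad f(z)=-\lambda_-|z|^p\quad(z<0),$$
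with $f(0)=0$ if $p>0$ and $f(0)=[-\lambda_-,\lambda_+]$ if $p=0$. We study
$$u_t-u_{xx}\in f(u)+g(t,u),\qquad x\in\mathbb R.\tag{1}$$
Here $g$ is continuous, $g(t,0)=0$, and on each bounded time interval $g$ is Lipschitz in $u$ with some constant $L$.

The data lie in a class $X$, fixed throughout, which is one of the following:

* the continuous functions with a given period;
* the bounded continuous functions with $\liminf_{|x|\to\infty}|\varphi(x)|>0$.

A *solution* is a continuous function, bounded on bounded time intervals and periodic in the first case, with initial value in $X$, such that $u_t-u_{xx}=h+g(t,u)$ in distributions for some measurable $h\in f(u)$.

Call $\varphi\in X\cap C^1$ *transversal* if all its zeros are simple. Call it *regular* if, for each zero $x_0$, there is $a>0$ such that
$$|\varphi(x)|\ge a|x-x_0|^{2\beta}\quad\text{and}\quad\varphi'(x)\neq0\qquad\text{for all }x\ne x_0\text{ near }x_0.$$
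Transversal functions are regular.

**Problem.** Does a transversal datum determine the solution for all time?

The difficulty is that zeros collide. At a collision the solution is tangent to the level at which $f$ is not Lipschitz.

### Previous results

*Solutions of one sign.* For $0<p<1$, Aguirre and Escobedo [1] proved uniqueness of nonnegative solutions with nonzero data. Loayza and Majdoub [13] recently extended this to singular weights. For $p=0$, Valero [18] proved the analogous result for the Dirichlet problem
$$u_t-u_{xx}\in b(t)\operatorname{sign}u+\omega(t)u\quad\text{on }(0,1).\tag{2}$$
He also proved uniqueness among all solutions for suitable positive data.

*Solutions that meet the singular level.* Heaviside sources were studied by McKean [14], Terman [17], and Gianni and Hulshof [10]. Feireisl and Norbury [9] and Deguchi [7] proved uniqueness for restricted classes of data, and non-uniqueness for certain other data. The counterexample in [9] is already tangent to the singular level at the initial time. For related models, Díaz and Tello [8] and Gurevich and Tikhomirov [12] proved uniqueness under the hypothesis that the solution *remains* nondegenerate or transversal.

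*Unique continuation.* Arya and Banerjee [4] proved that nonzero solutions cannot vanish to infinite order. Soave and Terracini [16] described vanishing orders and blow-ups in the elliptic case.

To my knowledge, no previous result gives uniqueness through arbitrary collisions of zeros for (1), even for odd $f$, or non-uniqueness from transversal data.

### New results

Say that $(\lambda_+,\lambda_-)$ *ignites* if
$$\Phi''+\tfrac y2\Phi'-\beta\Phi+f(\Phi)\ni0,\qquad\Phi(0)>0,\quad\Phi'(0)=0\tag{3}$$
has a nonincreasing solution on $[0,\infty)$ that tends to $-\infty$. In Section 5 we show that this happens exactly when $\lambda_+/\lambda_->\Lambda_p$, for a constant $\Lambda_p\in(1,\infty)$. We also show that
$$\Lambda_0=\inf_{y>0}\frac{(y^2+2)\,|K'(y)|}{2y\,K(y)},\qquad K(y)=\int_y^\infty(z-y)^2e^{-z^2/4}\,dz.\tag{4}$$
Numerically $\Lambda_0\approx2.13$. No proof uses this value.

**Theorem 1.** *The following are equivalent.*

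* **(a)** $\Lambda_p^{-1}\le\lambda_+/\lambda_-\le\Lambda_p$.
* **(b)** *For every $t_0$, every transversal datum has exactly one solution on $[t_0,\infty)$.*
* **(c)** *For every $t_0$, if two solutions on $[t_0,\infty)$ satisfy $u(T)=\tilde u(T)\not\equiv0$ for some $T>t_0$, then $u=\tilde u$ for $t\ge T$.*

*Under (a), every regular datum has exactly one global solution.*

The next theorem holds for all $\lambda_\pm>0$.

**Theorem 2.** *Let $u\not\equiv0$ be a solution on $[t_0,T]$, where $T>t_0$. Then $u(T)$ is regular, and $u(t)$ is transversal for all $t<T$ close enough to $T$.*

In particular, solutions with transversal data vanish only on a null set. For such data the convention for $f(0)$ is therefore irrelevant. Theorem 1 has the following consequences.

1. For $u_t=u_{xx}+|u|^{p-1}u$ with $0<p<1$, every regular datum has a unique global solution, whatever its sign changes.
2. For McKean's equation $u_t=u_{xx}-u+\mathbf 1_{\{u>a\}}$ with $0<a<1$, apply Theorem 1 to $u-a$. Global uniqueness holds for all transversal data exactly when $\frac1{1+\Lambda_0}\le a\le\frac{\Lambda_0}{1+\Lambda_0}$, which is approximately $0.32\le a\le0.68$.
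3. Consider (2) with $0<b\in C^1$ and $\omega$ continuous. The odd periodic extension of $u/b$ solves (1) with $\lambda_+=\lambda_-$. Hence $0$ is the only point of the whole pullback attractor from which more than one solution starts.

We do not treat $\lambda_-=0$ or higher dimensions.

### Method

The key idea of [18] is that a solution of one sign obeys the strong maximum principle, despite the multivalued term. It therefore leaves the singular level at once and solves a one-phase problem, for which uniqueness holds.

We apply this idea locally, at each point where a sign-changing solution touches zero. To do so we must find the shape of the solution there (Section 4) and decide whether it keeps its sign (Section 5).

We also use similarity variables [11], blow-up analysis of zeros in the spirit of [2, 4, 16], the sliding method [5], and topological shooting as in [6, 15]. The mechanism of the counterexample, a shrinking self-similar solution followed by an expanding one, is familiar from mean curvature flow [3].

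## 2. Preliminaries

Write $\underline f=\min f$, $\overline f=\max f$ and $F(z)=\int_0^zf$.

**Existence and compactness.** The Lipschitz functions $f^n(z)=n\int_z^{z+1/n}f$ are nondecreasing in $z$ and nonincreasing in $n$. They satisfy
$$\overline f(z)\le f^n(z)\le\underline f(z+1/n).\tag{5}$$
By linear theory, solutions lie in $W^{2,1}_{r,\rm loc}$ for $t>t_0$ and all $r<\infty$, and $u_x$ is continuous. If the datum is $C^1$, then $u_x$ is continuous up to $t_0$.

Bounded families of solutions with convergent data are locally equicontinuous up to $t_0$. Locally uniform limits of solutions are solutions, as one sees by taking weak limits of the selections $h$. The same holds for solutions with $f^n$ in place of $f$, as $n\to\infty$. This gives global existence.

**Behaviour at infinity.** In the nonperiodic case, $|u|$ is bounded away from zero for large $|x|$, uniformly on bounded time intervals. Indeed, suppose $\liminf_{x\to\infty}\varphi=c>0$. By Duhamel's formula, $u>0$ for large $x$ during a time comparable to $c$. In that region $u_t-u_{xx}\ge-Lu$, so $\liminf_{x\to\infty}u\ge ce^{-L(t-t_0)}$ uniformly in $t$. Now iterate. The other signs and directions are symmetric.

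**Weighted spaces.** Let $\rho=e^{-y^2/4}$. Denote by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$ the norms of $L^2_\rho$, $H^1_\rho$ and the dual of $H^1_\rho$. The embedding $H^1_\rho\subset L^2_\rho$ is compact. The operator $\mathcal A=\partial_y^2-\frac y2\partial_y$ is self-adjoint, and $-\mathcal A$ has spectrum $\Sigma=\{0,\frac12,1,\dots\}$.

**Profile equations.** For the ODEs below, uniqueness and continuous dependence hold through a simple zero $y_0$. Indeed, two solutions with the same data at $y_0$ satisfy $|f(V_1)-f(V_2)|\le C\sup|V_1'-V_2'|$ near $y_0$. This gives uniqueness, and compactness then gives continuous dependence.

**Lemma 3.**

(i) *Let $w,z\in W^{2,1}_{2,\rm loc}$ be continuous on a closed rectangle, with*
$$w_t-w_{xx}\ge\underline f(w)+g(t,w),\qquad z_t-z_{xx}\le\overline f(z)+g(t,z).$$
*If $w>z$ on the parabolic boundary, then $w>z$ throughout.*

(ii) *If $w\le0$ and $w_t-w_{xx}\in f(w)$, then $w_t-w_{xx}\le0$.*

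*Proof.* (i) Before a first contact, $\underline f(w)\ge\overline f(z)$. So $e^{Lt}(w-z)$ is supercaloric and stays above its positive boundary minimum. Thus there is no contact.

(ii) We have $w_t=w_{xx}=0$ a.e. on $\{w=0\}$, and $f(w)<0$ elsewhere. ∎

Part (ii) is the observation from [18]. For (i), compare [9].

**Lemma 4.** *Let $v_k$ be continuous on $[-1,0)\times\mathbb R$ and grow at most exponentially in $x$, locally uniformly in $t$. Suppose that*
$$|\partial_tv_k-\partial_x^2v_k|\le C(1+|v_k|),\qquad\|v_k(-1)\|\le C.$$
*Then $v_k$ and $\partial_xv_k$ extend to $t=0$, and they are uniformly bounded and equicontinuous on compact subsets of $(-1,0]\times\mathbb R$.*

*Proof.* Let $\Gamma$ be the heat kernel. Kato's inequality and comparison give
$$1+|v_k(t)|\le e^{C(t+1)}\,\Gamma(t+1)*(1+|v_k(-1)|).$$
The right side is locally bounded by Cauchy–Schwarz, since $\int\Gamma(\theta,x-y)^2\rho(y)^{-1}dy$ is locally bounded for $0<\theta\le1$. Interior estimates finish the proof. ∎

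## 3. Backward self-similar profiles

For $\gamma>0$ and $\mu\ge0$ consider
$$V''-\tfrac y2V'+\gamma V+\mu f(V)\ni0.\tag{6}$$

**Lemma 5.** *A solution $V\not\equiv0$ of (6) on $\mathbb R$ has finitely many zeros, all simple. If $V\in H^1_\rho$, then $c|y|^{2\gamma}\le|V(y)|\le Ce^{|y|}$ for large $|y|$, with $c>0$.*

*Proof.* By symmetry we consider $y\ge0$. The function $e=\frac12V'^2+\frac\gamma2V^2+\mu F(V)$ satisfies $0\le e'=\frac y2V'^2\le ye$. Hence
$$e(0)\le e(y)\le e(0)\exp(y^2/2).\tag{7}$$
It follows that $e(0)>0$ and that all zeros are simple.

Fix $0<c_0<\sqrt{2e(0)}$. Choose $C_0$ with $\gamma|z|+\mu|f(z)|\le C_0(|z|+c_0)$, and put $Y=2C_0+4$. Say that $V$ *escapes* if, at some $y\ge Y$ and for some sign $\sigma$,
$$\sigma V\ge0,\qquad\sigma V'>|V|+c_0.$$
While these inequalities hold, $\sigma V''\ge(\frac y2-C_0)\sigma V'\ge2\sigma V'$. They therefore persist, and $V$ has no later zero. Moreover $|V'|\ge c\exp(y^2/4-C_0y)$, so $V\notin H^1_\rho$.

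By (7), a zero in $[Y,\infty)$ forces escape. So there is at most one such zero.

Suppose that $V$ does not escape. We may assume $V>0$ on $[Y,\infty)$, so that $(\rho V')'\le-\gamma\rho V<0$ there. If $V'$ were negative somewhere in this interval, $V$ would later vanish. Hence $0\le V'\le V+c_0$. Thus $V$ and $V'$ are $O(e^y)$, and $V\in H^1_\rho(0,\infty)$. Integrating from $y$ to $\infty$ gives
$$V'(y)\ge\gamma V(y)\,\rho(y)^{-1}\int_y^\infty\rho\ \ge\ \gamma V(y)\Big(\frac2y-\frac4{y^3}\Big).$$
This yields the lower bound. ∎

**Lemma 6.** *Let $\gamma=\beta$ and $\mu=1$. There are even solutions $V_k\in H^1_\rho$ of (6) such that $V_k(y)/|y|^{2\beta}\to-a_k$ as $|y|\to\infty$, where $a_k>0$ and $a_k\to0$.*

*Proof.* Let $V^\alpha$ be the solution with $V(0)=\alpha>0$ and $V'(0)=0$. Let $n(\alpha)$ be its number of positive zeros.

The constants $c_0$ and $Y$ can be chosen locally uniformly in $\alpha$. By continuous dependence and the preceding proof,
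$$n(\alpha)\le n(\alpha')\le n(\alpha)+1\qquad\text{for }\alpha'\text{ near }\alpha.$$
If $V^\alpha$ escapes, then $n$ is constant near $\alpha$.

By (7), $V^\alpha\to0$ locally uniformly as $\alpha\to0$. Since $f(z)/z\to\infty$ as $z\to0$, Sturm comparison gives $n(\alpha)\to\infty$.

For odd $k\ge n(1)$ put $\alpha_k=\inf\{\alpha\in(0,1]:n(\alpha)\le k\}>0$. Then $n(\alpha_k)=k$, and $n$ is not constant near $\alpha_k$. So $V_k=V^{\alpha_k}$ does not escape. It lies in $H^1_\rho$ and is negative near infinity. Since $n$ is locally bounded, $\alpha_k\to0$.

Testing (6) with $V_k$ gives $\|V_k'\|^2\le\beta\|V_k\|^2+C\|V_k\|^{1+p}$. If $\|V_k\|\ge c>0$ along a subsequence, then $V_k/\|V_k\|$ is precompact in $L^2_\rho$ and tends to zero locally uniformly. This is impossible, so $\|V_k\|\to0$.

Apply Lemma 4 to $v_k=(-t)^\beta V_k(x/\sqrt{-t})$, which solves $v_t-v_{xx}\in f(v)$. The limit $-a_k=v_k(0,1)=\lim_{y\to\infty}V_k(y)/y^{2\beta}$ exists, and $a_k>0$ by Lemma 5. Since $v_k\to0$ for $t<0$, equicontinuity gives $a_k\to0$. ∎

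## 4. Proof of Theorem 2

Assume first that $u(t)\not\equiv0$ for all $t<T$ near $T$. Translate a zero of $u(T)$ to $(t,x)=(0,0)$, and set
$$U(s,y)=e^{\beta s}u(-e^{-s},e^{-s/2}y).$$
Then
$$U_s=G+R,\qquad G=\mathcal AU+\beta U+h,\qquad h\in f(U),\qquad|R|\le\varepsilon|U|,\tag{8}$$
where $\varepsilon=Le^{-s}$. For large $s$ define
$$H=\|U\|^2>0,\qquad P=\int F(U)\rho,\qquad E=\|U_y\|^2-\beta H-2P,$$
$$N=E/H,\qquad q=(1-p)P/H,\qquad B=G+NU,\qquad\hat U=U/\|U\|.$$

We have $E'=-2\langle G,U_s\rangle$ and $N'=-2\langle B,U_s\rangle/H$. Since $zf(z)=(1+p)F(z)$, we also have $\langle B,U\rangle=-qH$. Using $U_s=G+R=B-NU+R$, we obtain
$$E'\le-\|U_s\|^2+\varepsilon^2H,\tag{9}$$
$$N'\le-\|B\|^2/H-2Nq+\varepsilon^2\le-q^2-2Nq+\varepsilon^2,\tag{10}$$
$$|(\log H)'+2N+2q|\le2\varepsilon.\tag{11}$$
The definitions give
$$\|\hat U_y\|^2=N+\beta+2\beta q,\qquad q=(1-p)H^{\frac{p-1}2}\!\int F(\hat U)\rho,\qquad-E\le\beta H+CH^{\frac{1+p}2}.\tag{12}$$
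By (10), $N\le N_0$ for some $N_0>0$.

**Step 1: $H$ is bounded away from zero.** When $q$ is bounded, (12) confines $\hat U$ to a compact subset of the unit sphere of $L^2_\rho$. On that set $\int F(\hat U)\rho$ has a positive lower bound. By the formula for $q$ in (12), it follows that $q\to\infty$ whenever $H\to0$.

Put $K_0=e^{N_0+2}$. Fix $S$ such that $\varepsilon\le1$ on $[S,\infty)$ and $\int_S^\infty\varepsilon^2\le1/(2K_0)$. By (10) and (11), we can choose $0<H_0\le H(S)$ so small that, for a.e. $s\ge S$,
$$H\le H_0\ \text{ and }\ N\ge-1\quad\Longrightarrow\quad N'\le(\log H)'.$$

Suppose $H(s_2)<H_0/K_0$ for some $s_2>S$. Let $s_1\in[S,s_2)$ be the last time at which $H=H_0$. If $N\ge-1$ on $[s_1,s_2]$, then $N(s_2)\le N_0-\log K_0=-2$, a contradiction.

The same argument applies up to the first time after $s_1$ at which $H=H_0/K_0$. Hence at some time in $[s_1,s_2]$ we have both $N<-1$ and $H\ge H_0/K_0$, so $E\le-H_0/K_0$. Since $H\le H_0$ on $[s_1,s_2]$, (9) gives $E(s_2)\le-H_0/(2K_0)$. By (12), $H(s_2)$ is bounded below by a positive constant independent of $s_2$. This proves the claim.

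By (11) and (12), the quantities $q$, $N$, $(\log H)'$ and $\|\hat U\|_1$ are now all bounded.

**Step 2: asymptotic self-similarity.** We claim that there is $\gamma\ge0$ such that, for every $\sigma\ge0$,
$$\frac{\|U(s+\sigma)-e^{(\beta-\gamma)\sigma}U(s)\|}{\|U(s)\|}\to0\qquad(s\to\infty),\tag{13}$$
and that either $\gamma=\beta$ or $H\to\infty$.

Suppose first that $\liminf H<\infty$. Put $I(s)=\int_S^s\|U_s\|^2$. For $S\le s'\le s$ we have $H(s')\le2H(S)+2(s'-S)I(s)$. If $S$ is large, (9) therefore gives $E(s)\le C-I(s)/2$. By (12), $E$ is bounded below along a sequence tending to infinity. So $I(\infty)<\infty$, and (13) holds with $\gamma=\beta$.

Suppose instead that $H\to\infty$. Then $q\to0$ and $\|h\|/\|U\|\to0$. Since $B=(\mathcal A+\beta+N)U+h$, (10) gives
$$N'\le-\|B\|^2/H+o(1)\le-\operatorname{dist}(N+\beta,\Sigma)^2+o(1).$$
Thus, for each level outside $\Sigma$, the bounded function $N+\beta$ eventually cannot cross that level upwards. So it converges, and its limit $\gamma$ lies in $\Sigma$. The same inequality then gives $\int_s^{s+\sigma}\|B\|^2/H\to0$. Now $U_s=B-NU+R$ yields (13).

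**Step 3: blow-ups.** Given $r_k\to0^+$, put $s_k=-2\log r_k$ and
$$u_k(t,x)=\frac{u(r_k^2t,r_kx)}{r_k^{2\beta}\|U(s_k)\|}.$$
These functions satisfy $\partial_tu_k-\partial_x^2u_k\in\mu_kf(u_k)+O(r_k^2|u_k|)$, where $\mu_k=\|U(s_k)\|^{p-1}$ is bounded.

Along a subsequence, $\mu_k\to\mu$ and $\hat U(s_k)\to V$ in $L^2_\rho$, where $V\in H^1_\rho$ and $\|V\|=1$. By Lemma 4 and (13),
$$u_k\to v=(-t)^\gamma V(x/\sqrt{-t})$$
locally uniformly on $(-1,0]\times\mathbb R$, together with first $x$-derivatives. Since $\gamma=\beta$ or $\mu=0$, the profile $V$ solves (6).

If $\gamma=0$, then $V$ is a nonzero constant, which contradicts $v(0,0)=0$. So $\gamma>0$. By continuity up to $t=0$ and Lemma 5,
$$v(0,x)=a_\pm|x|^{2\gamma}\quad\text{for }\pm x>0,\qquad a_\pm\ne0.$$
For $t<0$, the zeros of $v(t)$ are simple.

**Step 4: conclusion.** Let $0\ne x_k\to0$ and take $r_k=|x_k|$. By Steps 1 and 3, along a subsequence $|u(0,x_k)|/|x_k|^{2\beta}$ is bounded away from zero and $u_x(0,x_k)\neq0$. As the sequence was arbitrary, $u(0,\cdot)$ satisfies the regularity condition at $0$.

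Suppose $u=u_x=0$ at points $(t_k,x_k)\to(0,0)$ with $t_k<0$. Taking $r_k=\max(|x_k|,2\sqrt{-t_k})$ produces a multiple zero of $v$ other than $(0,0)$. Step 3 excludes this. The zeros of $u$ lie in a compact set, modulo the period if there is one, so both assertions of Theorem 2 follow.

It remains to remove the initial assumption. We know that $u(t_1)\not\equiv0$ for some $t_1<T$. If there were a first time in $(t_1,T]$ at which $u$ vanished identically, the result just proved would make the zero function regular. This is absurd. ∎

## 5. When does a touching solution keep its sign?

For $a>0$ consider
$$w_t-w_{xx}\in f(w),\qquad w(0,x)=-a|x|^{2\beta},\tag{14}$$
in the class of functions of polynomial growth.

Let $M^n$ solve this problem with $f^n$ in place of $f$. These functions obey a common polynomial bound on bounded time intervals. They are even, nonincreasing in $|x|$, and nonincreasing in $n$. By (5) and comparison for Lipschitz equations, they dominate every subsolution of (14).

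Their limit $M$ is therefore the maximal solution. Since (14) is scale invariant, maximality gives $M=t^\beta\Phi(x/\sqrt t)$, where $\Phi$ solves the differential equation in (3). Define
$$m(\lambda_+,\lambda_-,a)=\Phi(0).$$
By comparison, $m$ is nondecreasing in $\lambda_+$. It is upper semicontinuous, because limits of solutions are solutions. Finally,
$$m\le0\quad\Longrightarrow\quad M<0\text{ for }t>0\quad\Longrightarrow\quad m<0.\tag{15}$$
Indeed, $m\le0$ gives $M\le0$, so Lemma 3(ii) and the strong maximum principle apply.

Put $z_\pm=(\lambda_\pm/\beta)^\beta$ and $Q(z)=F(z)-\beta z^2/2$. On the two half-lines, $Q$ attains its maximum at $\pm z_\pm$, with values $c_pz_\pm^2$, where $c_p>0$ depends only on $p$. Along solutions of (3),
$$\big(\tfrac12\Phi'^2+Q(\Phi)\big)'=-\tfrac y2\Phi'^2.\tag{16}$$

**Lemma 7.** *The following are equivalent.*

1. *$(\lambda_+,\lambda_-)$ ignites.*
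2. *Some solution of (3) has a simple first zero $y_0$, is negative on an interval $(y_0,y_1]$, and satisfies $\Phi(y_1)<-z_-$ and $\Phi'(y_1)<0$.*
3. *$m(\lambda_+,\lambda_-,a)>0$ for some $a>0$.*

*Proof.* The profile of $M$ shows that 3 implies 1.

Assume 1. The energy in (16) is at least $Q(-z_-)>0$ until $\Phi$ reaches $-z_-$. So the zero is simple, and 2 follows.

Assume 2, and put $Z=-\Phi$. Since $(Z'/\rho)'=(\beta Z-\lambda_-Z^p)/\rho$ is positive while $Z>z_-$, we have $Z'>0$ on $[y_1,\infty)$. The function $j=yZ'/Z>0$ satisfies
$$j'=\frac{j-j^2}y+y\Big(\beta-\lambda_-Z^{p-1}-\frac j2\Big).$$
Here $\beta-\lambda_-Z^{p-1}$ lies between two positive constants. So $j$ is bounded above and bounded away from zero. Hence $Z^{p-1}=O(y^{-\theta})$ for some $\theta\in(0,2]$.

It follows that $(j-2\beta)'+\frac y2(j-2\beta)=O(y^{1-\theta})$, and so $j=2\beta+O(y^{-\theta})$. Thus $Z/y^{2\beta}\to a\in(0,\infty)$. The function $t^\beta\Phi(|x|/\sqrt t)$ solves (14), so $m\ge\Phi(0)>0$. ∎

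**Proposition 8.** *There is $\Lambda_p\in(1,\infty)$ such that $(\lambda_+,\lambda_-)$ ignites if and only if $\lambda_+/\lambda_->\Lambda_p$. Formula (4) holds.*

*Proof.* Multiplying $\Phi$ by a positive constant shows that ignition depends only on $r=\lambda_+/\lambda_-$. By condition 3, every ratio larger than an igniting ratio ignites. By condition 2, the set of igniting ratios is open: keep the positive arc fixed and perturb $\lambda_-$.

*Large ratios ignite.* Fix $\lambda_+$ and take $\Phi(0)$ small. While $\Phi>0$ we have $(\Phi'/\rho)'<0$, and Sturm comparison forces a zero. This zero is therefore simple. If $\lambda_-=0$, the solution continues to decrease, so condition 2 holds with $z_-=0$. By continuous dependence it holds for small $\lambda_->0$.

*Ratios at most slightly above $1$ do not ignite.* Let $\lambda_-=1$, suppose $r\le2$ ignites, and put $Q_*=Q(-z_-)$. The initial energy is at most $r^{2\beta}Q_*$. While $-z_-\le\Phi\le0$, we have
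$$\sqrt{2(Q_*-Q(\Phi))}\le|\Phi'|\le C.$$
So $\Phi$ reaches $-z_-/2$ at some $y\ge z_-/(2C)$. By (16), before reaching $-z_-$ it then loses energy at least
$$d_0=\frac{z_-}{4C}\int_{-z_-}^{-z_-/2}\sqrt{2(Q_*-Q(z))}\,dz>0.$$
Hence $r^{2\beta}Q_*\ge Q_*+d_0$, with $d_0$ independent of $r$.

*The case $p=0$.* Take $\lambda_-=1$. The equation $\Phi''+\frac y2\Phi'-\Phi=0$ has the solutions $y^2+2$ and $K$. The two arcs meeting at a zero $y_0>0$ are therefore
$$r\Big(1-\frac{y^2+2}{y_0^2+2}\Big)\qquad\text{and}\qquad-1-a(y^2+2)+\big(1+a(y_0^2+2)\big)\frac{K(y)}{K(y_0)}.$$
The second decreases to $-\infty$ exactly when $a>0$. The slopes can be matched with some $a>0$ exactly when $2ry_0/(y_0^2+2)>|K'(y_0)|/K(y_0)$. This gives (4). ∎

In the next lemma the initial time is translated to $0$.

**Lemma 9.** *Let $\varphi\in X$ and $\varphi(0)=0$.*

(i) *Suppose $\lambda_+/\lambda_-\le\Lambda_p$ and $\varphi\le-a|x|^{2\beta}$ near $0$ for some $a>0$. Then each solution of (1) with datum $\varphi$ is negative on $(0,\tau]\times[-d,d]$ for some $\tau,d>0$.*

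(ii) *Suppose $\lambda_+/\lambda_->\Lambda_p$. There is $a_*=a_*(p,\lambda_\pm)>0$ such that, if $-a_*|x|^{2\beta}\le\varphi<0$ for small $x\neq0$, then $\varphi$ has at least two solutions.*

*Proof.* We use that, for any $\delta>0$, we have $|g(t,z)|\le\delta|z|^p$ when $|z|$ is small.

(i) By Lemma 7 and (15), $m(\lambda_+,\lambda_-,a/2)<0$. By upper semicontinuity, $m(\lambda_++\delta,\lambda_--\delta,a/2)<0$ for some $\delta>0$. Let $M$ and $M^n$ correspond to these last parameters.

On a small rectangle $[0,\tau]\times[-d,d]$, the solution $u$ is a subsolution of the equation for each $M^n$. After decreasing $\tau$, continuity gives $u\le M\le M^n$ on the parabolic boundary. So $u\le M^n$ in the rectangle. Letting $n\to\infty$ gives $u\le M<0$ for $t>0$.

(ii) Choose $\delta,a_*>0$ with $m(\lambda_+-\delta,\lambda_-+\delta,2a_*)>0$, and let $M$ correspond to these parameters. Let $u^{\pm\eta}$ be solutions with data $\varphi\pm\eta$.

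By equicontinuity, there is a small rectangle, independent of small $\eta>0$, with two properties. First, $u^\eta$ is a supersolution of the equation for $M$ there. Second, $u^\eta>M$ and $u^{-\eta}<0$ on its parabolic boundary.

By Lemma 3(i), both inequalities hold throughout the rectangle. Letting $\eta\to0$ along a subsequence gives solutions $u^\pm$ with datum $\varphi$ such that $u^-(t,0)\le0<M(t,0)\le u^+(t,0)$ for small $t>0$. ∎

## 6. Uniqueness: (a) implies (b) and (c)

Assume (a). Let $u$ and $\tilde u$ have the same regular datum $\varphi$ at time $0$. We first show that they agree for a short time.

The datum has finitely many zeros $x_j$, modulo the period if there is one. Choose $d$ so small that the intervals $|x-x_j|\le2d$ are disjoint and the regularity conditions hold on them. Put $I_j=[x_j-d,x_j+d]$ and
$$D=\sup_{[0,\tau]\times\mathbb R}|u-\tilde u|,\qquad D_{\rm out}=\sup_{[0,\tau]\times(\mathbb R\setminus\bigcup\operatorname{int}I_j)}|u-\tilde u|.$$
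The sources are bounded, so $D=O(\tau)$. All constants below are independent of small $\tau$.

**Away from the zeros.** Let $\chi$ be a smooth cutoff that vanishes where $|x-x_j|\le d/2$ and equals $1$ outside the $I_j$. On its support, $u$ and $\tilde u$ have the same sign and are bounded away from zero. So $w=u-\tilde u$ satisfies
$$(\chi w)_t-(\chi w)_{xx}=O(D)-2(\chi'w)_x.$$
Duhamel's formula gives
$$D_{\rm out}\le C\sqrt\tau\,D.\tag{17}$$

**Zeros where $\varphi$ changes sign.** Near such a zero $\varphi$ is strictly monotone, say increasing. For small $\tau$ we have $u_x\ge c>0$ where $d/2\le|x-x_j|\le2d$.

If $D_{\rm out}/c<\eta<d/2$, then $u(t,x+\eta)>\tilde u(t,x)$ on the parabolic boundary of $[0,\tau]\times I_j$. By Lemma 3(i), the same holds inside. Since $u_x$ is bounded there, letting $\eta\downarrow D_{\rm out}/c$ gives $\tilde u-u\le CD_{\rm out}$. Exchanging the two solutions, we get
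$$|u-\tilde u|\le CD_{\rm out}\quad\text{on }[0,\tau]\times I_j.\tag{18}$$

**Zeros where $\varphi$ keeps its sign.** Condition (a) is invariant under $u\mapsto-u$, so we may assume $\varphi\le0$ on $I_j$. By Lemma 9(i), both solutions are negative on $(0,\tau]\times I_j$ if $\tau$ is small. They are classical there.

The function $A=(-u)^{1-p}$ satisfies
$$A_t-A_{xx}=(\beta-1)\frac{A_x^2}A+\frac{\lambda_-}\beta-\frac1\beta A^{1-\beta}g(t,-A^\beta),$$
and so does $\tilde A=(-\tilde u)^{1-p}$. For fixed $A_x$, the first term on the right is nonincreasing in $A$. The last term is $2L$-Lipschitz in $A$.

Hence $e^{-(2L+1)t}(\tilde A-A)$ has no positive maximum off the parabolic boundary, and the same holds with $A$ and $\tilde A$ exchanged. On that boundary $|A-\tilde A|\le CD_{\rm out}$. Since $\beta\ge1$, (18) follows again.

Together, (17) and (18) give $D\le C\sqrt\tau D$. So $D=0$ for small $\tau$.

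Now let $T>0$ be the supremum of the times up to which $u=\tilde u$. If $T<\infty$, then $u(T)$ is regular by Theorem 2, and the argument restarts at $T$. Thus regular data have unique global solutions, which gives (b). Statement (c) follows because every nonzero state reached after the initial time is regular. ∎

## 7. Non-uniqueness when (a) fails

Replacing $u$ by $-u$ if necessary, assume $\lambda_+/\lambda_->\Lambda_p$. By Lemma 6, fix an even profile $V$ with
$$V(y)/|y|^{2\beta}\to-a,\qquad0<a<a_*.$$
The corresponding self-similar solution is unbounded and ignores $g$. We construct a solution of (1), with datum in $X$, that has the same behaviour at one point.

Let $\nu$ be the positive measure $f'(V)$. For $p>0$ it has the locally integrable density $p\lambda_\pm|V|^{p-1}$ on $\{\pm V>0\}$. For $p=0$ it has an atom of mass $(\lambda_++\lambda_-)/|V'|$ at each zero of $V$. In both cases it has bounded density outside a compact set. By local Sobolev interpolation, for every $\theta>0$,
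$$\|\nu W\|_{-1}\le\theta\|W\|_1+C_\theta\|W\|.\tag{19}$$

**Lemma 10.** *For each $\theta>0$ there is $\eta>0$ such that, if $W\in H^1_\rho$, $\|W\|\le\eta$ and $h\in f(V+W)$, then*
$$\|h-f(V)-\nu W\|_{-1}\le\theta\|W\|_1.$$

*Proof.* We first show that the left side is $o(\ell)$ as $\ell=\|W\|_1\to0$. Use a partition of unity on the test function.

Away from the zeros of $V$ we have $|V|\ge c$, so the remainder is at most $C\min(W^2,|W|)$. Its $L^2_\rho$ norm is $o(\ell)$, because $W/\ell$ ranges over a precompact subset of $L^2_\rho$.

Near a zero, use $z=V(y)$ as the variable. Then $W$ becomes a function $w$, which we extend to $\mathbb R$ with $\|w\|_{C^{1/2}}\le C\ell$. A test function of norm at most $1$, multiplied by the cutoff, weight and Jacobian, becomes a function $\psi$ with fixed compact support and $\|\psi\|_{C^{1/2}}\le C$. By Fubini's theorem,
$$\int(h-f(z))\psi\,dz=\int\!\Big[\int\big(\mathbf 1_{z+w(z)>\zeta}-\mathbf 1_{z>\zeta}\big)\psi(z)\,dz\Big]df(\zeta),$$
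where the first indicator may take a value in $[0,1]$ in case of equality.

The inner integrand vanishes unless $|z-\zeta|\le C\ell$. In that range $w(z)=w(\zeta)+O(\ell^{3/2})$ and $\psi(z)=\psi(\zeta)+O(\ell^{1/2})$. So the bracket equals $w(\zeta)\psi(\zeta)+O(\ell^{3/2})$. Only a bounded set of $\zeta$ contributes, and $\int w\psi\,df$ is exactly the contribution of $\nu W$.

This proves the lemma when $\|W\|_1\le\ell_0$, for some $\ell_0=\ell_0(\theta)>0$. When $\|W\|_1>\ell_0$, use (19) with $\theta/2$, together with the fact that $\|h-f(V)\|\to0$ as $\|W\|\to0$. That fact follows from dominated convergence, since $V\ne0$ a.e. ∎

**Proposition 11.** *There are $T>0$ and a solution $u$ of (1) on $[0,T]$ such that $u(T,x)/|x|^{2\beta}\to-a$ as $x\to0$.*

*Proof.* By (19), the operator $\mathcal L=\mathcal A+\beta+\nu$, defined by its form on $H^1_\rho$, is self-adjoint and bounded above, with compact resolvent. Choose $\delta\in(0,1)$ such that $-\delta$ is not an eigenvalue.

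Write $Z=Z_++Z_-$ for the splitting into the positive and negative spectral subspaces of $\mathcal L+\delta$. The positive subspace $Y_+$ is finite-dimensional. It is nonzero because the form is positive on constants. By (19) and the spectral gap, there is $c>0$ with
$$\pm\langle(\mathcal L+\delta)Z_\pm,Z_\pm\rangle\ge c\|Z_\pm\|_1^2.\tag{20}$$

**The initial data.** Fix a linear map $J:Y_+\to C_c^\infty$ with $\|J\xi-\xi\|\le\|\xi\|/8$. Fix $d>0$, less than half the period in the periodic case. For large $s_0$ put $T=e^{-s_0}$. For $\xi\in Y_+$ with $\|\xi\|\le2$, define
$$\varphi_\xi(x)=T^\beta V\Big(\frac{\min(|x|,d)}{\sqrt T}\Big)+T^{\beta+\delta}(J\xi)\Big(\frac x{\sqrt T}\Big).$$
In the periodic case, use this formula on the period centred at $0$ and extend periodically. Then $\varphi_\xi\in X$.

Given $S>s_0$, take $n\ge e^{(\beta+1)S}$. Solve (1) with $f^n$ in place of $f$ and with datum $\varphi_\xi$ at time $0$. The solution depends continuously on $\xi$. Let $U$ be its similarity transform about $(T,0)$, and put $Z=e^{\delta s}(U-V)$.

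The function $Z(s_0)-J\xi$ vanishes for $|y|\le d/\sqrt T$ and is polynomially bounded in $y$ and $1/T$. So for large $s_0$,
$$\|Z(s_0)-\xi\|\le1/3.\tag{21}$$

**Differential inequalities.** By (5), for $s\le S$ the rescaled source $h$ lies between
$$h_0=\overline f(U)\qquad\text{and}\qquad h_1=\underline f(U+e^{-s}).$$
Testing with absolute values gives $\|h-h_0\|_{-1}\le\|h_1-h_0\|_{-1}$. Apply Lemma 10 to $h_0$ and $h_1$, and use (8). If $s_0$ is large, depending on $\theta$, then whenever $\|Z\|\le4$ and $s_0<s\le S$,
$$Z_s=(\mathcal L+\delta)Z+\mathcal E,\qquad\|\mathcal E\|_{-1}\le3\theta\|Z\|_1+Ce^{-(1-\delta)s}.$$
Fix $\theta$ small and then $s_0$ large, both independent of $S$, so that
$$\|\mathcal E\|_{-1}^2\le\frac{c^2}{10}\big(\|Z_+\|^2+\|Z_-\|_1^2+1\big).$$
Put $\Delta=\|Z_+\|^2-\|Z_-\|^2$. By (20) and Young's inequality, whenever $\|Z\|\le4$,
$$(\|Z_-\|^2)'\le-\frac c{10}\big(8\|Z_-\|^2-\Delta-1\big),\qquad\Delta'\ge\frac c5\big(4\|Z\|^2-1\big).\tag{22}$$
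By (21) and the first inequality, as long as $\Delta\le1$ we have $\|Z_-\|\le1$, and hence $\|Z\|^2\le3$.

**Shooting.** Suppose that for every $\xi$ there is a first time $s(\xi)\in[s_0,S)$ at which $\Delta\ge1$. At that time $1\le\|Z\|\le7/3$, so $\Delta$ is strictly increasing there by (22). Hence $s(\xi)$ is continuous in $\xi$.

The map $\xi\mapsto Z_+(s(\xi))$ is then continuous and nowhere zero on the ball $\|\xi\|\le2$. On the boundary sphere, (21) shows that $s(\xi)=s_0$ and that the map is within $1/3$ of the identity. This contradicts Brouwer's theorem.

So for each $S$, some $\xi$ gives $\|Z\|\le2$ on $[s_0,S]$. Let $S\to\infty$, so that $n\to\infty$, and pass to a subsequence. We obtain a solution $u$ of (1), with datum of the form $\varphi_\xi$, such that
$$\|U(s)-V\|\le2e^{-\delta s}\qquad(s\ge s_0).$$
By Lemma 4, as $r\to0$ the functions $r^{-2\beta}u(T+r^2t,rx)$ converge to $(-t)^\beta V(x/\sqrt{-t})$, locally uniformly up to $t=0$. Evaluating at $(0,\pm1)$ proves the proposition. ∎

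**End of the proof of Theorem 1.** Take $u$ from Proposition 11. Since $0<a<a_*$, Lemma 9(ii) gives two different continuations of $u$ beyond $T$. So (c) fails.

By Theorem 2, $u(t_1)$ is transversal for some $t_1\in(0,T)$. The two continuations give different solutions with this datum at time $t_1$. So (b) fails as well. ∎

## References

1. J. Aguirre, M. Escobedo, *A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions*, Ann. Fac. Sci. Toulouse Math. 8 (1986/87).
2. S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988).
3. S. Angenent, D. Chopp, T. Ilmanen, *A computed example of nonuniqueness of mean curvature flow in $\mathbb R^3$*, Comm. Partial Differential Equations 20 (1995).
4. V. Arya, A. Banerjee, *Strong backward uniqueness for sublinear parabolic equations*, arXiv:2004.12572.
5. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
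6. J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994).
7. H. Deguchi, *Existence, uniqueness and non-uniqueness of weak solutions of parabolic initial-value problems with discontinuous nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005).
8. J. I. Díaz, L. Tello, *A nonlinear parabolic problem on a Riemannian manifold without boundary arising in climatology*, Collect. Math. 50 (1999).
9. E. Feireisl, J. Norbury, *Some existence, uniqueness and nonuniqueness theorems for solutions of parabolic equations with discontinuous nonlinearities*, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).
10. R. Gianni, J. Hulshof, *The semilinear heat equation with a Heaviside source term*, European J. Appl. Math. 3 (1992).
11. Y. Giga, R. V. Kohn, *Asymptotically self-similar blow-up of semilinear heat equations*, Comm. Pure Appl. Math. 38 (1985).
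12. P. Gurevich, S. Tikhomirov, *Uniqueness of transverse solutions for reaction-diffusion equations with spatially distributed hysteresis*, arXiv:1205.3521.
13. M. Loayza, M. Majdoub, *Uniqueness and comparison for a singular parabolic equation with a concave nonlinearity*, arXiv:2611.31119.
14. H. P. McKean, *Nagumo's equation*, Adv. Math. 4 (1970).
15. F. Merle, H. Zaag, *Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$*, Duke Math. J. 86 (1997).
16. N. Soave, S. Terracini, *The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem*, arXiv:1802.02089.
17. D. Terman, *A free boundary problem arising from a bistable reaction-diffusion equation*, SIAM J. Math. Anal. 14 (1983).
18. J. Valero, *Characterization of the attractor for nonautonomous reaction-diffusion equations with discontinuous nonlinearity*, arXiv, May 2024.
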